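\documentclass[11pt,reqno]{amsart}

\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\title[A short proof of universality for maximum degree two]{A short proof of the universality of random graphs\\ for graphs of maximum degree two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Call a graph \emph{$\cF_n(2)$-universal} if every $n$-vertex graph of maximum degree at most two is isomorphic to one of its subgraphs. Kim and Lee~\cite{KL} proved that the random graph $G(n,p)$ has this property with high probability when $p\geq C\big(\frac{\log n}{n}\big)^{1/2}$ and $C$ is a large constant. We give a short, self-contained proof of their theorem, with $C=100$. It uses one greedily chosen path, one application of Hall's theorem and a union bound.
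\end{abstract}

\maketitle

\section{Introduction}

The random graph $G(n,p)$ has vertex set $[n]=\{1,\dots,n\}$, and its $\binom n2$ possible edges are present independently, each with probability $p$. An event occurs \emph{asymptotically almost surely} (\emph{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$.

A classical question is how large $p$ must be for a given spanning graph to appear in $G(n,p)$. The threshold was found by Erd\H{o}s and R\'enyi~\cite{ER66} for perfect matchings, by P\'osa~\cite{Posa} for Hamilton cycles, and by Johansson, Kahn and Vu~\cite{JKV} for clique factors. Alon and F\"uredi~\cite{AF} used a sequence of bipartite matchings to embed any one graph of maximum degree $d$ when $p\geq C(d)\big(\frac{\log n}{n}\big)^{1/d}$.

It is harder to find all members of a family $\cF$ at once. A graph that has a copy of each of them is \emph{$\cF$-universal}. The universality of random graphs has been studied for spanning trees of bounded degree~\cite{Mon,CLZ}, for cycle factors of large girth~\cite{FKL,CLZ}, and for the family $\cF_n(d)$ of $n$-vertex graphs whose degrees are at most $d$. For the last family, Dellamonica, Kohayakawa, R\"odl and Ruci\'nski reached the Alon--F\"uredi bound when $d\geq3$.

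\begin{theorem}[\cite{DKRR}]\label{thm:DKRR}
Fix $d\geq 3$ and let $C=C(d)$ be large enough. Then $G(n,p)$ is a.a.s.\ $\cF_n(d)$-universal whenever $p\geq C\big(\frac{\log n}{n}\big)^{1/d}$.
\end{theorem}

The exponent was later improved by Ferber and Nenadov~\cite{FN} and, for $d\geq4$, by Campos, Morris, Morris and Riordan~\cite{CMMR}. The case $d=2$ of the statement is due to Kim and Lee. The purpose of this paper is to give a simpler proof of their theorem, which we state with the constant that the new proof provides.

\begin{theorem}[Kim and Lee~\cite{KL}]\label{thm:main}
If $p\geq 100\big(\frac{\log n}{n}\big)^{1/2}$, then a.a.s.\ $G(n,p)$ is $\cF_n(2)$-universal.
\end{theorem}

We know of three earlier routes to this result, with an unspecified constant in place of $100$. Kim and Lee partition the target graph using the Hajnal--Szemer\'edi theorem and embed it by six successive matchings, whose existence they derive from Chernoff estimates for expansion. Ferber, Kronenberg and Luh~\cite{FKL} obtain the optimal bound $p\geq C(\log n)^{1/3}n^{-2/3}$ from the Johansson--Kahn--Vu theorem and Montgomery's connecting method. Finally, Kahn, Narayanan and Park~\cite{KNP} find the square of a Hamilton cycle for $p\geq Cn^{-1/2}$ by fragmentation, subgraph counting and the second moment method, and this square is well known to contain every member of $\cF_n(2)$ (see~\cite{FK}). The last two results are stronger than Theorem~\ref{thm:main}.

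The only result quoted in our proof is Hall's theorem. We delete an independent set from the target graph $H$, lay the remaining vertices along one long path of the random graph, and put the deleted vertices back with one perfect matching. The point is that the pieces of $H$ may be laid along the path in any order. If they are grouped by size, then linearly many of the deleted vertices have their neighbors in positions \emph{that do not depend on $H$}. This allows a single union bound to verify Hall's condition for all $H$ simultaneously.

Several ingredients come from earlier work. Finishing with a matching in which a fixed family of pairs takes care of the leftover vertices is the last step of Kim and Lee~\cite{KL}, who build on~\cite{AF,DKRR}; the matchmaking sets of Glebov, Johannsen and Krivelevich (see~\cite{Mon,CLZ}) serve the same purpose. Ferber, Kronenberg and Luh~\cite{FKL} cut cycles into bounded paths and arrange that only polynomially many vertex sets need to be considered. Ferber and Nenadov~\cite{FN} save for the end many vertices with isomorphic neighborhoods. A greedy embedding followed by a matching in a second round of exposure is standard for a single tree~\cite{Kri}, and the union bound over violations of Hall's condition goes back to Erd\H{o}s and R\'enyi~\cite{ER64}. What appears to be new is the numbering in Lemma~\ref{lem:numbering}, which makes every matching but the last unnecessary.

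Section~\ref{sec:two} defines good graphs and reduces Theorem~\ref{thm:main} to two lemmas, one deterministic and one probabilistic. They are proved in Sections~\ref{sec:universal} and~\ref{sec:random}.

\medskip
\noindent\textbf{Notation and convention:}
We write $N_G(v)$ for the neighborhood of a vertex $v$ in $G$, and $N_G(S)=\bigcup_{v\in S}N_G(v)$. A \emph{pair} is a set of two vertices. Logarithms are natural, and $n$ is always sufficiently large. Hall's theorem~\cite{Hall} states that a bipartite graph $B$ with two sides of equal size has a perfect matching if $|N_B(S)|\geq|S|$ for every subset $S$ of the first side.

\section{Good graphs and the two main lemmas}\label{sec:two}

Fix
\[
t=\lceil n/500\rceil \qquad\text{and}\qquad \cM=\big\{\{60i+1,\,60i+2\} : 0\leq i<t\big\}.
\]
The number $60$ is chosen because it is divisible by $2$, $3$, $4$ and $5$.

Let $\cL$ be a family of disjoint pairs in $[n]$, and let $U\subset[n]$ be disjoint from all of them. For an integer $k\geq1$, we call $(\cL,U)$ a \emph{$k$-configuration} if $|\cL||U|\geq kt/4$ and one of the following holds.
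\begin{enumerate}
\item[(a)] $|\cL|\leq k$, and $U$ is obtained from an interval $\{m+1,\dots,n\}$ by deleting $k-1$ vertices.
\item[(b)] $|U|=k$, and $\cL$ is obtained from $\cM$ by deleting $k-1$ pairs.
\end{enumerate}

\begin{definition}\label{def:good}
A graph $G$ on $[n]$ is \emph{good} if it has these two properties.
\begin{enumerate}
\item[(P1)] The vertices $1,2,\dots,n-t$, in this order, form a path in $G$.
\item[(P2)] For every $k\geq 1$ and every $k$-configuration $(\cL,U)$, there are $L\in\cL$ and $u\in U$ with $L\subset N_G(u)$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:universal}
Every good graph is $\cF_n(2)$-universal.
\end{lemma}

\begin{lemma}\label{lem:random}
If $p\geq100\big(\frac{\log n}{n}\big)^{1/2}$, then $G(n,p)$ is a.a.s.\ isomorphic to a good graph.
\end{lemma}

Together the two lemmas prove Theorem~\ref{thm:main}.

\section{Good graphs are universal}\label{sec:universal}

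It is enough to embed the edge-maximal members $H$ of $\cF_n(2)$. In such a graph any two vertices of degree less than $2$ are adjacent. Hence $H$ consists of disjoint cycles and at most one \emph{exceptional} component, which is a vertex or an edge. We begin by numbering the vertices of $H$.

\begin{lemma}\label{lem:numbering}
Let $H$ be edge-maximal in $\cF_n(2)$. Its vertices can be numbered $1,\dots,n$ so that, for some $m$, the following hold.
\begin{enumerate}
\item[(1)] The set $W=\{m+1,\dots,n\}$ is independent, and its vertices have degree $2$.
\item[(2)] Every edge of $H$ inside $[m]$ joins two consecutive integers.
\item[(3)] Every pair in $\cM$ equals $N_H(w)$ for some $w\in W$.
\end{enumerate}
\end{lemma}

\begin{proof}
From each cycle $v_1\cdots v_\ell$ of $H$, delete the vertices $v_j$ with $4\mid j$. What remains of the cycles is a collection of triangles and of paths on $3$ to $6$ vertices, which we call \emph{pieces}. Write each piece in order as $u_1u_2\cdots u_s$, delete $u_2$ as well, and record the other vertices in the \emph{list}
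\[
(u_1,u_3,u_4,\dots,u_s).
\]
Let $W$ be the set of all deleted vertices. The vertices deleted in the first step are pairwise nonadjacent, and the neighbors $u_1,u_3$ of each $u_2$ are not deleted. So $W$ is independent. Each list begins with the two neighbors of a vertex of $W$. Moreover, every edge of $H-W$ outside the exceptional component joins two consecutive entries of a list; this includes the edge $u_1u_3$ of a triangle.

Being independent, $W$ contains at most half of each cycle, so the lists contain at least $(n-2)/2$ vertices in total. Each list has length $2$, $3$, $4$ or $5$. Thus, for one of these four values $r$, the lists of length $r$ contain at least $(n-2)/8\geq60t$ vertices.

Write down the lists of length $r$ one after another, then the other lists, then the exceptional component if there is one, and finally $W$. Number the vertices in this order and put $m=n-|W|$. Then (1) and (2) hold. Since $r$ divides $60$, a list begins at position $60i+1$ for every $0\leq i<t$, which gives (3).
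\end{proof}

\begin{remark}
For example, from a cycle $v_1\cdots v_9$ we first delete $v_4$ and $v_8$. The pieces are $v_5v_6v_7$ and $v_9v_1v_2v_3$. We then delete $v_6$ and $v_1$, and the lists are $(v_5,v_7)$ and $(v_9,v_2,v_3)$.
\end{remark}

\begin{proof}[Proof of Lemma~\ref{lem:universal}]
Let $G$ be good, and let $H$ be edge-maximal and numbered as in Lemma~\ref{lem:numbering}. By (3) we have $|W|\geq t$, that is, $m\leq n-t$. By (2) and (P1), the identity map on $[m]$ therefore embeds $H-W$ in $G$.

Let $B$ be the bipartite graph between two copies of $W$ in which $w$, in the first copy, is joined to $u$, in the second, when $N_H(w)\subset N_G(u)$. As $W$ is independent in $H$, a perfect matching of $B$ extends the identity map on $[m]$ to an embedding of $H$ in $G$.

Suppose that $B$ has no perfect matching. By Hall's theorem, some subset $S$ of the first copy has $|N_B(S)|\leq|S|-1$. Choose $U\subset W\setminus N_B(S)$ in the second copy with $|U|=|W|-|S|+1$. Then $S$ and $U$ are nonempty, $B$ has no edge between them, and
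\begin{equation}\label{eq:sizes}
|W\setminus U|=|S|-1,\qquad |W\setminus S|=|U|-1.
\end{equation}
By (1), the sets $N_H(w)$ with $w\in S$ are pairs disjoint from $U$. We claim that there is a family $\cL$ of these pairs such that $(\cL,U)$ is a $k$-configuration for some $k$.

\medskip
\noindent\textbf{Case 1}: $|U|\geq 3t/4$. Put $k=|S|$. Since $H$ has maximum degree $2$, each pair $N_H(w)$ meets $N_H(w')$ for at most two vertices $w'\neq w$. So we can greedily choose at least $k/3$ vertices of $S$ with pairwise disjoint neighborhoods. Let $\cL$ consist of these neighborhoods. Then $|\cL||U|\geq kt/4$, and (a) holds by~\eqref{eq:sizes}.

\medskip
\noindent\textbf{Case 2}: $|U|<3t/4$. Put $k=|U|$. By (3) and~\eqref{eq:sizes}, all but at most $k-1$ pairs of $\cM$ have the form $N_H(w)$ with $w\in S$. Obtain $\cL$ from $\cM$ by deleting $k-1$ pairs, including all those not of this form. Then (b) holds, and $|\cL||U|=(t-k+1)k\geq kt/4$.

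\medskip
This proves the claim. Now (P2) gives $w\in S$ and $u\in U$ with $N_H(w)\subset N_G(u)$. This is an edge of $B$ between $S$ and $U$, a contradiction.
\end{proof}

\section{Random graphs are good}\label{sec:random}

We now prove Lemma~\ref{lem:random}. Let $G_1=G(n,p_1)$ and $G_2=G(n,p_2)$ be independent, where
\[
p_1=10\Big(\frac{\log n}{n}\Big)^{1/2}\qquad\text{and}\qquad p_2=90\Big(\frac{\log n}{n}\Big)^{1/2}.
\]
Since $p_1+p_2\leq p$, we may couple the graphs so that $G_1\cup G_2\subset G(n,p)$. Adding edges preserves both (P1) and (P2). It therefore suffices to find, a.a.s., a numbering of the vertices for which $G_1$ satisfies (P1) and $G_2$ satisfies (P2).

\subsection{Property (P1)}

Grow a path in $G_1$ from the vertex $1$. While the path has fewer than $n-t$ vertices, expose the pairs between its last vertex and the vertices outside it, and extend it to the smallest neighbor found. At each step we expose at least $t$ pairs. None of them was exposed before, since every pair exposed before contains an earlier vertex of the path. So the process gets stuck with probability at most
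\[
n(1-p_1)^t\leq n\exp\big(-(n\log n)^{1/2}/50\big)=o(1).
\]
If it succeeds, renumber the vertices so that the path becomes $1,2,\dots,n-t$, keeping the other vertices in their original order.

\subsection{Property (P2)}

Condition on any $G_1$ for which the process succeeds. The new numbering depends only on $G_1$, so the renumbered $G_2$ is still distributed as $G(n,p_2)$.

Fix a $k$-configuration $(\cL,U)$. The events $L\subset N_{G_2}(u)$, for $L\in\cL$ and $u\in U$, depend on disjoint sets of edges, and each has probability $p_2^2$. The probability that none of them occurs is
\[
(1-p_2^2)^{|\cL||U|}\leq\exp\Big(-\frac{p_2^2kt}{4}\Big)\leq\exp\Big(-\frac{8100}{2000}\,k\log n\Big)\leq n^{-4k}.
\]

Next we count the $k$-configurations. For type (a) there are at most $n^{2k}$ choices for the nonempty family $\cL$, at most $n$ for $m$, and at most $n^{k-1}$ for the deleted vertices. For type (b) there are at most $n^k$ choices for $U$ and at most $n^{k-1}$ for the deleted pairs. This makes at most $2n^{3k}$ in all. Hence $G_2$ violates (P2) with probability at most
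\[
\sum_{k\geq1}2n^{3k}\cdot n^{-4k}=\frac{2}{n-1}=o(1).
\]
This proves Lemma~\ref{lem:random}, and with it Theorem~\ref{thm:main}. \qed

\section{Concluding remarks}

The proof rests on a special feature of maximum degree two: deleting one independent set leaves only short paths, and these fit into a single path in any order. It does not give a new proof of Theorem~\ref{thm:DKRR}.

We have not optimized the constant $100$, but the order $\big(\frac{\log n}{n}\big)^{1/2}$ is the limit of this argument. Indeed, (P2) with $k=1$ requires every vertex outside the pairs of $\cM$ to be adjacent to both vertices of one of them. In $G_2$ these $n-2t$ requirements fail independently, each with probability $(1-p_2^2)^t$, so a.a.s.\ one of them fails if $p_2^2=o\big(\frac{\log n}{n}\big)$. The true threshold is much smaller~\cite{FKL}, which suggests the following problem.

\begin{problem}
For some fixed $\varepsilon>0$, find a comparably short and self-contained proof that $G(n,p)$ is a.a.s.\ $\cF_n(2)$-universal when $p\geq n^{-1/2-\varepsilon}$.
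\end{problem}

\end{document}
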